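\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\vf{\varphi}
\def\g{\gamma}
\def\tr{\mathrm{tr}\,}
\def\cE{\mathcal{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc On Climbing Scalars without Isotropy}

\vspace{20pt}
{\sc\large Abstract}
\end{center}

\noindent A scalar field with potential $e^{2\g\vf}$ must leave the Big Bang climbing if $\g\geq1$. This result of Dudas, Kitazawa and Sagnotti relies on isotropy, since shear brings back descending solutions for every slope. We show that gauge fields can restore it, and we determine exactly when. Consider arbitrary, possibly non--diagonal, Bianchi I metrics in $d+1$ dimensions, with $p$--forms whose kinetic terms carry a factor $e^{-2p\nu\vf/d}$ and whose electric fields span the space of $p$--vectors. Then \emph{every} solution climbs if and only if $2p\leq d$ and either $\nu\geq1$ or $\g\nu\geq1$. In the same range, a single form makes almost every solution climb. The criterion is met by the $SO(16)\times SO(16)$ heterotic string. For $\nu\geq 1$ it places no lower bound on the slope, so that one exponential can both force a climbing phase and sustain inflation after it.

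\section{\sc Introduction}

When supersymmetry is broken at the string scale, as in the orientifold of \cite{sugimoto} or in the $SO(16)\times SO(16)$ heterotic model \cite{het}, the dilaton acquires an exponential potential. Flat space then gives way to time--dependent backgrounds, and one would like to know whether the string coupling stays under control in them. Building on the exact solutions of \cite{exact}, Dudas, Kitazawa and Sagnotti \cite{dks} gave a sharp answer for spatially flat isotropic universes. If the slope $\g$ of the potential reaches a critical value, equal to one in their normalization, the scalar can only start from weak coupling and climb. The phenomenon has since been found in wider classes of potentials \cite{fss}, and is reviewed in \cite{review}.

Its weak point is isotropy, which is hard to justify near a singularity. Condeescu and Dudas \cite{cd} showed that Kasner solutions with a descending scalar exist for all slopes. The exact anisotropic cosmologies of Mourad and Sagnotti \cite{ms}, with or without a symmetric flux, also include both behaviors. Gravity and the dilaton alone therefore cannot enforce climbing. String spectra, however, also contain gauge fields, and in this paper we prove that \emph{electric fields with a suitable dilaton coupling force the scalar to climb, whatever the anisotropy}. We obtain a necessary and sufficient condition, and we make no ansatz for the behavior near the Big Bang.

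The mechanism can be pictured in terms of the walls of cosmological billiards \cite{billiards}. Let $u\in[-1,1]$ be the scalar velocity of a Kasner solution, in units of its largest value, with $u>0$ for a descending scalar. As one goes back in time, the potential grows relative to the kinetic energy if $\g u>1$. When $2p\leq d$, some component of an electric $p$--form with dilaton coupling $\nu$ grows in the same sense if
\be
\nu\,u+\sqrt{1-u^2}\;>\;1\ . \label{naive}
\ee
The potential thus obstructs fast descents, while the electric fields obstruct the slow ones that shear makes possible. For $0<\nu<1$ the two ranges overlap once $\g>\frac12(\nu+1/\nu)$. This is not the true threshold, however. We shall construct descending solutions, invisible to this argument, for all slopes below $1/\nu$.

The closest earlier work is that of Damour and Henneaux \cite{dh}, who studied electric Bianchi I models without a potential. We borrow their reduction of the field equations and their electric walls, and their Theorem 1 contains the $u=0$, $p\leq3$ case of the Kasner inequality used below. They also analyzed the integrable two--form model of \cite{mv}, and for that potential--free system a weakly coupled singularity at $d\geq4$ can be read off from their generic final state. What is new here is the sharp criterion in the presence of the potential, for all $d$, $p$, $\nu$ and $\g$, together with a proof that covers every solution, including the marginal ones.

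We work at two--derivative order, with homogeneous electric fields on flat spatial slices. Spatial gradients and magnetic fluxes are expected to produce oscillations \cite{billiards}, and we make no claim about them or about $\alpha'$ corrections. Moreover, the ten--dimensional orientifold of \cite{sugimoto} fails the criterion, because its gauge couplings have the opposite sign.

\section{\sc A Climbing Scalar in an Anisotropic Universe}\label{sec:main}

Let us consider, in $D=d+1\geq3$ dimensions, the actions
\be
S=\frac{1}{2\kappa^2}\int d^Dx\,\sqrt{-g}\,\Big[R-\frac12(\partial\phi)^2-V-\sum_j\frac{e^{-2p_j\nu\vf/d}}{2\,(p_j+1)!}\,F_j^2\Big]\ , \label{action}
\ee
where, with the normalization of \cite{dks},
\be
\beta^2=\frac{d}{d-1}\ ,\qquad \vf=\frac{\beta\,\phi}{\sqrt2}\ ,\qquad V=M^2e^{2\g\vf}\ ,\qquad \g>0\ .
\ee
The $F_j=dA_j$ are the field strengths of one or more forms of degrees $1\leq p_j\leq d$. We call $p$ the lowest degree present, and let $q=p/d$. For forms of a single degree, $\nu$ simply parametrizes an arbitrary common dilaton coupling. We take
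\be
ds^2=-e^{2a}d\tau^2+g_{mn}(\tau)\,dx^mdx^n\ ,\qquad e^{a}=\sqrt{\det g_{mn}}\ ,
\ee
and let $\vf$ and the spatial components of the $A_j$ depend on $\tau$ alone. The Gauss and momentum constraints then hold identically. \emph{The parametric time $\tau$ will increase toward the Big Bang}, so that $h=-\dot a>0$, and we also set $s=-a$.

Write $g=e^Te$, choosing the coframe so that $\dot e=Ke$ with $K$ symmetric, and decompose $K=\sigma-h/d$ with $\sigma$ traceless. With the scalar product $\langle\sigma,\sigma'\rangle=\beta^2\,\tr\sigma\sigma'$, the reduced Lagrangian is
\be
\mathcal L=-\dot a^2+|\sigma|^2+\dot\vf^2+\frac{\beta^2}{2}\sum_je^{-2p_j\nu\vf/d}\,|\dot A_j|^2-U\ ,\qquad U=\beta^2e^{2a}V\ .
\ee
Let $Y_j$ be the $p_j$--vector of frame components of $\frac{\beta}{\sqrt2}\,e^{-p_j\nu\vf/d}\dot A_j$, and let $Y$ denote the collection of all the $Y_j$. A $d\times d$ matrix $X$ acts on $p$--vectors as a derivation $X^{[p]}$, whose eigenvalues are the sums of $p$ eigenvalues of $X$. We define a symmetric matrix $\cE\geq0$ and two scalars by
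\be
\tr (X\cE)=\sum_j\,Y_j\cdot X^{[p_j]}Y_j\ ,\qquad E=|Y|^2\ ,\qquad \varepsilon=\frac{\tr\cE}{d}=\sum_j\frac{p_j}{d}\,|Y_j|^2\ ,
\ee
where $X$ is any symmetric matrix, so that $E/d\leq\varepsilon\leq E$. The momenta conjugate to the $A_j$ are conserved, and the field equations become
\begin{gather}
h^2=\dot\vf^2+|\sigma|^2+E+U\ , \label{constraint}\\
\dot h=-\varepsilon-U\ ,\qquad \ddot\vf=-\nu\,\varepsilon-\g\,U\ ,\qquad \beta^2\dot\sigma=\varepsilon-\cE\ , \label{eom}\\
\dot U=2(\g\dot\vf-h)\,U\ ,\qquad \dot Y=(L+\Omega)\,Y\ . \label{eomY}
\end{gather}
Here $L$ acts on $Y_j$ as $\ell^{[p_j]}$, with
\be
\ell=\sigma+\frac{\nu\dot\vf-h}{d}\ .
\ee
For the action \eqref{action} $\Omega=0$. We shall also allow $\Omega$ to act on all one--forms as a fixed multiple of the antisymmetric matrix $Y_B$ of a two--form, and as zero on the other forms. As we shall see in Section \ref{sec:strings}, this accounts for the Chern--Simons coupling of string models.

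Since $h$ decreases and bounds all the variables in \eqref{constraint}, solutions exist for all $\tau\geq0$. Moreover $s\to\infty$. Indeed, if $s$ were bounded then $|\dot\vf|<h=\dot s$ would bound $\vf$, and $h^2\geq U$ would stay away from zero, a contradiction.

\subsection{\sc Exponential potentials and the climbing criterion}

We say that a solution \emph{climbs} if $\dot\vf<0$ for large $\tau$ and $\vf\to-\infty$, and that it \emph{descends} if $\dot\vf>0$ for large $\tau$ and $\vf\to+\infty$. We call it \emph{spanning} if the $Y_j$ of degree $p$ span the space of $p$--vectors. These $Y_j$ all obey the same linear equation, so this property does not depend on time. It is generic as soon as there are $\binom dp$ forms of degree $p$, and for $p=1$ it just means that $d$ electric fields are linearly independent.

The criterion is
\be
\boxed{\ 2p\leq d\qquad\text{and}\qquad\big(\,\nu\geq1\quad\text{or}\quad\g\,\nu\geq1\,\big)\ } \label{criterion}
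\ee
and our result consists of three statements.
\begin{itemize}
\item[(A)] \emph{If \eqref{criterion} holds, every spanning solution climbs.}
\item[(B)] \emph{If \eqref{criterion} holds then, whatever the number of forms, the initial data that do not climb have zero Lebesgue measure.}
\item[(C)] \emph{If \eqref{criterion} fails and there are at least $\binom dp$ forms of degree $p$, some spanning solution descends. Outside the window}
\be
2p\leq d\ ,\qquad 0<\nu<1\ ,\qquad \tfrac12\big(\nu+1/\nu\big)\leq\g<1/\nu\ , \label{window}
\ee
\emph{the descending solutions contain an open set.}
\end{itemize}
For $2p\leq d$ the critical slope is therefore $1/\nu$ if $0<\nu<1$, and zero if $\nu\geq1$. We do not determine whether the descending solutions have positive measure inside the window \eqref{window}.

\subsection{\sc Electric fields near a Kasner solution}

Two elementary facts will be needed. The first is that the sum $S_p$ of the $p$ largest eigenvalues of a traceless symmetric matrix satisfies
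\be
S_p(\sigma)\;\geq\;\min(q,1-q)\,|\sigma|\ , \label{Sp}
\ee
and that equality is attained. Ordered traceless spectra are non--negative combinations of the vectors $v_k$, $1\leq k\leq d-1$, whose first $k$ entries equal $d-k$ and whose other entries equal $-k$. On this cone $S_p$ is linear and the norm is convex, so it suffices to check the $v_k$. One has $|v_k|^2=d^2k(d-k)/(d-1)$, and
\be
\frac{S_p(v_k)^2}{|v_k|^2}=q^2\,\frac{(d-1)(d-k)}{k}\quad(k\geq p)\ ,\qquad
\frac{S_p(v_k)^2}{|v_k|^2}=(1-q)^2\,\frac{(d-1)\,k}{d-k}\quad(k\leq p)\ .
\ee
Both fractions on the right are at least one, and they equal one for $k=d-1$ and $k=1$ respectively. This proves \eqref{Sp}.

The Kasner solutions are the equilibria with $Y=0$ and $U=0$, for which $|\sigma|=h\sqrt{1-u^2}$ with $u=\dot\vf/h$. At such a point the largest eigenvalue $\Lambda$ of $\ell^{[p]}$ obeys the sharp bound
\be
\frac{\Lambda}{h}\;\geq\;q\,(\nu u-1)+\min(q,1-q)\sqrt{1-u^2}\ . \label{Lambda}
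\ee
If $\Lambda\leq0$, the $p$--th largest eigenvalue of $\ell$ is non--positive, and so are all the following ones. In this case $\Lambda$ is also the largest eigenvalue of the full operator $L$.

The second fact is a standard one, going back to Perron. Let
\be
\dot Y=\big(L_\infty+\delta(\tau)\big)Y\ ,\qquad \|\delta\|\to0\ ,
\ee
where $L_\infty$ is symmetric, with largest eigenvalue $\Lambda$ separated from the others by a gap $\mu>0$. Split $Y=Y_\parallel+Y_\perp$ along the top eigenspace and its orthogonal complement. Then
\be
\frac{d|Y_\parallel|}{d\tau}\geq\Lambda|Y_\parallel|-\|\delta\|\,|Y|\ ,\qquad
\frac{d|Y_\perp|}{d\tau}\leq(\Lambda-\mu)|Y_\perp|+\|\delta\|\,|Y|\ , \label{perron}
\ee
so that $\rho=|Y_\perp|/|Y_\parallel|$ obeys $\dot\rho\leq-\mu\rho+3\|\delta\|$ while $\rho\leq1$. At late times the region $\rho\leq1$ is thus invariant. A non--zero solution that enters it has
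\be
\rho\to0\ ,\qquad \tau^{-1}\log|Y|\to\Lambda\ , \label{alt1}
\ee
while one that does not has $\limsup\tau^{-1}\log|Y|\leq\Lambda-\mu$.

\subsection{\sc Forced climbing}\label{sec:forced}

Let us assume \eqref{criterion}, so that $\nu>0$, and consider a solution with $Y\neq0$. Below, $C$ and $c$ denote positive constants that may depend on the solution, and
\be
I_E(\tau)=\int_\tau^\infty E\,d\tau'\ ,\qquad I_U(\tau)=\int_\tau^\infty U\,d\tau'\ .
\ee
Both integrals are finite, in view of the equation for $h$.

\paragraph{The singularity is of Kasner type.} We first exclude that $h\to0$. The criterion leaves two cases.

If $\g\geq1$ and $\g\nu\geq1$, then
\be
\frac{d}{d\tau}(\g\dot\vf-h)=-(\g\nu-1)\,\varepsilon-(\g^2-1)\,U\leq0\ . \label{steep}
\ee
If $h\to0$, the quantity $\g\dot\vf-h$ decreases to zero and is therefore non--negative. By \eqref{eomY} $U$ is then non--decreasing, which contradicts $0<U\leq h^2\to0$.

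If instead $\g<1\leq\nu$, we use a monotone function of a type familiar in Bianchi cosmology \cite{we},
\be
Z=\frac{(1-\g^2)\,U}{(h-\g\dot\vf)^2}\ ,\qquad
1-Z=\frac{(\dot\vf-\g h)^2+(1-\g^2)\big(|\sigma|^2+E\big)}{(h-\g\dot\vf)^2}\ , \label{Z}
\ee
where the second expression follows from \eqref{constraint}. The field equations give
\be
\frac{\dot Z}{Z}=-\,\frac{2}{h-\g\dot\vf}\Big[(\dot\vf-\g h)^2+(1-\g^2)\big(|\sigma|^2+E\big)-(1-\g\nu)\,\varepsilon\Big]\ .
\ee
Since $(1-\g\nu)\varepsilon\leq(1-\g)E$ and $h-\g\dot\vf\geq(1-\g)h$, it follows that
\be
\frac{dZ}{ds}\leq-\,\frac{2\g(1-\g)}{1+\g}\;Z\,(1-Z)\ . \label{logistic}
\ee
Now $Z<1$ because $Y\neq0$. Hence $U/h^2\leq Ce^{-cs}$ and, since $h$ decreases, $I_U\leq Che^{-cs}$. If $h\to0$, integrating \eqref{eom} gives $\dot\vf-\nu h=-(\nu-\g)I_U$, so that $u=\dot\vf/h\geq1-Ce^{-cs}$. But then
\be
-\,\frac{d\log h}{ds}=\frac{\varepsilon+U}{h^2}\leq1-u^2
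\ee
is integrable, and $h$ cannot tend to zero.

In both cases $h\to h_\infty>0$. By \eqref{eom} $\dot\vf$ and $\sigma$ converge, and by \eqref{constraint} so does $E+U$, which must tend to zero since it is integrable. The solution thus approaches a Kasner point, to which $u$, $\Lambda$ and $L_\infty$ will now refer.

If $u<0$ the solution climbs, so let us suppose that $u\geq0$. Since $U\to0$ we have $\g u\leq1$, and then \eqref{criterion} implies $u\leq\nu$. As $q\leq\frac12$, eq.~\eqref{Lambda} becomes
\be
\frac{\Lambda}{q\,h_\infty}\;\geq\;u\,(\nu-u)+\Big[\sqrt{1-u^2}-(1-u^2)\Big]\;\geq\;0\ . \label{positive}
\ee
Hence $\Lambda\geq0$, and $\Lambda=0$ is only possible if $u=\nu=1$ or $u=0$.

\paragraph{The marginal cases.} We now show that, if $\Lambda=0$, both $E$ and $U$ decay exponentially in $\tau$.

If $u=\nu=1$, integrating \eqref{eom} gives $h-\dot\vf=(1-\g)I_U$. The left--hand side is positive, so that $\g<1$ and $U$ decays exponentially. The same is then true of $E\leq2h(h-\dot\vf)$.

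If $u=0$, then $\dot U/U\to-2h_\infty$, so that $U$ and $I_U$ decay exponentially. Let us apply \eqref{perron} to the full vector $Y$, with $\delta=L-L_\infty+\Omega$. Either $E$ decays exponentially, and we are done, or $\rho\to0$. In the latter case define
\be
n=\frac{\sigma_\infty}{h_\infty}\ ,\qquad Q=h-\langle n,\sigma\rangle\ ,\qquad I_\perp(\tau)=\int_\tau^\infty|Y_\perp|^2\,d\tau'\ .
\ee
Here $|n|=1$ and $Q\to0$, while \eqref{eom} gives $\dot Q=Y\cdot L_\infty Y/h_\infty-U$. Since $L_\infty Y_\parallel=0$, it follows that $Q\leq C(I_\perp+I_U)$, and the constraint yields
\be
\dot\vf^2+E\;\leq\;h^2-\langle n,\sigma\rangle^2\;\leq\;2hQ\;\leq\;C\,(I_\perp+I_U)\ . \label{key}
\ee
Next, \eqref{eom} implies $\|L-L_\infty\|\leq C(I_E+I_U)$, while $\|\Omega\|^2\leq CE$. Together with \eqref{key}, this gives
\be
\sup_{\tau'\geq\tau}\|\delta(\tau')\|^2\leq C\,\big(I_E^2+I_\perp+I_U\big)\ .
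\ee
By \eqref{perron}, $\frac{d}{d\tau}|Y_\perp|^2\leq-\mu|Y_\perp|^2+\|\delta\|^2E/\mu$. Integrating from $\tau$ to infinity, and using $|Y_\perp|^2\leq\rho^2E$ and \eqref{key}, we find
\be
\mu\,I_\perp\leq C\rho^2\,(I_\perp+I_U)+C\,I_E\,\big(I_E^2+I_\perp+I_U\big)\ .
\ee
Since $\rho$ and $I_E$ tend to zero, at late times $I_\perp\leq C(I_E^3+I_U)$. On the other hand $\dot\vf\to0$, so that \eqref{eom} gives $\dot\vf\geq\nu I_E/d$. Inserting both bounds in \eqref{key},
\be
I_E^2\leq C\,(I_E^3+I_U)\ ,
\ee
and therefore $I_E^2\leq CI_U$ at late times. Thus $I_E$ and $I_\perp\leq I_E$ decay exponentially, and by \eqref{key} so does $E$.

\paragraph{Spanning solutions.} Consider the linear equation \eqref{eomY} for $p$--vectors, with the coefficients of the given solution. By \eqref{alt1}, a $p$--vector that lies in the top eigenspace at a sufficiently late time evolves with exponent $\Lambda$. If the given solution is spanning, this $p$--vector is a constant linear combination of the $Y_j$, so that its norm is at most $C\sqrt E$. For $\Lambda>0$ this contradicts $E\to0$, and for $\Lambda=0$ it contradicts the exponential decay of $E$. Hence $u<0$, which proves (A). In terms of the cosmological time $\eta$, measured from the Big Bang, $\vf\sim|u|\log\eta$.

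\paragraph{Fewer forms.} In the variables $z=(\dot\vf,\sigma,Y,W)$, where $W=\sqrt U$ and $h=|z|$, the field equations form a smooth autonomous system for $z\neq0$. We use the center--stable manifold theorem \cite[Theorem III.7]{shub}. It states that an equilibrium with an eigenvalue of positive real part has a neighborhood such that all forward orbits that never leave it lie in a $C^1$ submanifold of positive codimension. Countably many such neighborhoods cover any set of these equilibria, and preimages of null sets under the flow are null. The initial data that converge to such equilibria thus form a null set. This disposes of the solutions with $\Lambda>0$.

If $\Lambda=0$, we have seen that $|Y|+W=o(e^{-c\tau})$ for some rational $c>0$. For each such $c$, introduce an auxiliary variable $\zeta$ and let
\be
Y=\zeta\,\tilde Y\ ,\qquad W=\zeta\,\tilde W\ ,\qquad \dot\zeta=-c\,\zeta\ .
\ee
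The system for $(\dot\vf,\sigma,\tilde Y,\tilde W,\zeta)$ is again smooth. For any $\zeta(0)>0$ our solution converges to an equilibrium with $\tilde Y=0$, $\tilde W=0$ and $\zeta=0$, where the $\tilde Y$ block has the eigenvalue $\Lambda+c>0$. The product of this set of initial data with the half--line $\zeta(0)>0$ is therefore null, and hence so is the set itself. The data with $Y=0$ are also null, and (B) follows.

\subsection{\sc Descending solutions}

Suppose that there is a Kasner point with $u>0$, $\g u<1$ and $\Lambda<0$. Near it $Y$ and $U$ decay at a uniform exponential rate, so that the total change of $\dot\vf$ and $\sigma$ is of order $E(0)+U(0)$. All sufficiently close initial data, including spanning ones, thus remain close and descend.

To look for such points, choose $\sigma$ that saturates \eqref{Lambda}. If $2p>d$ or $\nu\leq0$, any small $u>0$ will do. If $2p\leq d$ and $0<\nu<1$, then $\Lambda<0$ precisely when $u>2\nu/(1+\nu^2)$, which is compatible with $\g u<1$ when $\g<\frac12(\nu+1/\nu)$. This proves (C) outside the window \eqref{window}.

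Inside the window we use a shooting argument of Wa\.zewski type. Take one form along each basis $p$--vector, set all other forms to zero, and let
\be
\sigma=\frac{\dot x}{d}\;\mathrm{diag}(d-1,-1,\ldots,-1)\ ,\qquad |\sigma|^2=\dot x^2\ .
\ee
This is consistent if all basis elements that contain the first direction have one common amplitude, and all the others have another. Call $E_1$ and $E_2$ the contributions of the two groups to $E$, and define
\be
\omega=1-\nu^2\ ,\quad b=\frac{1-\g\nu}{\omega}\ ,\quad b'=\frac{\g-\nu}{\omega}\ ,\quad
k=\dot t=h-\nu\dot\vf\ ,\quad J=\dot\xi=\dot\vf-\nu h\ .
\ee
In the window $b$ and $b'$ are positive. Moreover $k\geq(1-\nu)h$, so that $t\to\infty$ and we can use $t$ as time. The equations reduce to
\begin{gather}
E_1=e^{-2qt+2(1-q)x}\ ,\qquad E_2=e^{-2qt-2qx}\ ,\qquad U=e^{-2bt+2b'\xi}\ ,\\
\dot k=-\omega\,(qE+bU)\ ,\qquad \dot J=-\omega\,b'\,U\ ,\qquad \ddot x=-(1-q)E_1+qE_2\ ,\\
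k^2=J^2+\omega\,(\dot x^2+E+U)\ . \label{constraint2}
\end{gather}
Let $y=Je^{bt}$. We start at a large $t=t_0$, with $x=\xi=0$, $k=1$, $y=y_0\in[0,1]$, and with $\dot x>0$ fixed by \eqref{constraint2}. Our aim is to find $y_0$ such that $y$ never leaves $[0,1]$.

The main step is to show that $k$ decays slowly. Let $f(x)$ be a smooth function, equal to $-\omega$ for $x\leq-x_0$ and to $\omega q/(1-q)$ for $x\geq x_0$, with $|f|\leq\omega$ and $|f'|\leq2/x_0$. This is possible because $q\leq\frac12$. In view of \eqref{constraint2},
\be
P=k-f(x)\,\dot x\qquad\text{satisfies}\qquad(1-\sqrt\omega)\,k\leq P\leq2k\ .
\ee
In $\dot P$ the terms proportional to $E_1$ cancel for $x\geq x_0$, and those proportional to $E_2$ cancel for $x\leq-x_0$. Where they do not cancel, $E_1$ and $E_2$ are at most $e^{2x_0-2qt}$. Consequently
\be
\frac{d\log P}{dt}\;\geq\;-\,\frac{C_0}{x_0}-C_0\,\frac{e^{2x_0-2qt}+U}{k^2}\ , \label{P}
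\ee
where $C_0$ depends only on $q$, $\nu$ and $\g$. Set $\alpha=\frac12\min(b,q)$, and fix $x_0$ so that $C_0/x_0\leq\alpha/2$. We claim that, for large $t_0$ and as long as $0\leq y\leq1$,
\be
\xi\leq1\ ,\qquad k\geq\tfrac14\,(1-\sqrt\omega)\,e^{-\alpha(t-t_0)}\ . \label{boot}
\ee
These bounds hold strictly at $t_0$. While they hold, the last term in \eqref{P} is $O(e^{-2\alpha t})$, uniformly in $t_0$ and $y_0$. Integrating \eqref{P} then gives $k\geq\frac13(1-\sqrt\omega)\,e^{-\alpha(t-t_0)/2}$, while $\xi=\int (J/k)\,dt=O(e^{-\alpha t_0})$. Neither bound can therefore be saturated, which proves the claim.

Finally,
\be
\frac{dy}{dt}=b\,y-\omega\,b'\,\frac{e^{bt}\,U}{k}\ ,
\ee
where by \eqref{boot} the subtracted term is positive and $O(e^{-\alpha t})$. Thus $dy/dt<0$ at $y=0$ and, for large $t_0$, $dy/dt>0$ at $y=1$. The values of $y_0$ for which $y$ exits through one end or through the other form two disjoint, relatively open subsets of $[0,1]$, which contain $0$ and $1$ respectively. By connectedness, some $y_0$ belongs to neither. The corresponding spanning solution has $\dot\vf\geq\nu h$ for all $\tau\geq0$, and therefore descends. This completes the proof of (C).

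\subsection{\sc More general potentials}

Away from the boundary of \eqref{criterion}, only the asymptotic slope matters. Let $V$ be smooth, positive and non--decreasing, and suppose that $\g(\vf)=V'/2V$ tends to a limit $\g\geq0$ as $\vf\to+\infty$. Sums of increasing exponentials with positive coefficients are of this type. Then \emph{every spanning solution climbs if $2p\leq d$ and either $\nu>1$ or $\g\nu>1$}.

Eqs.~\eqref{constraint}--\eqref{eomY} now hold with $\g(\vf)$ in place of $\g$. Since $\vf$ is concave in $\tau$, a solution that does not climb has $\dot\vf\geq0$ throughout, and $\g(\vf)$ is bounded along it. If $h_\infty>0$, the argument of Section \ref{sec:forced} applies unchanged, the case $u=\nu=1$ being absent. It remains to exclude $h\to0$.

If $\vf\to\infty$ and $\g>1$, choose $\g'<\g$ with $\g'>1$ and $\g'\nu>1$. As in \eqref{steep}, $\g'\dot\vf-h$ eventually decreases to zero, so that $U$ is eventually non--decreasing, which is impossible.

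In the remaining cases let $\Delta$ be the geometric mean of the eigenvalues of $\sum_jY_jY_j^T$, where the sum runs over the forms of degree $p$. Then $0<\Delta\leq h^2$, and \eqref{eomY} gives $\Delta\propto e^{2q(\nu\vf-s)}$. The ratio $\Delta/U$ grows exponentially in $s$. This is clear if $\vf$ is bounded. If instead $\vf\to\infty$, then $\g\leq1<\nu$, and with $u=\dot\vf/h\in[0,1]$
\be
\frac{d}{ds}\log\frac{\Delta}{U}=2(1-q)(1-\g u)+2q\,(\nu-\g)\,u+o(1)
\ee
is eventually bounded below by a positive constant. Hence $U/h^2$ decays exponentially in $s$, and $\dot\vf-\nu h=O(I_U)=o(h)$, so that $u\to\nu$. This contradicts the boundedness of $\vf$ in the first case, and $u<1$ in the second.

\section{\sc String Realizations}\label{sec:strings}

\subsection{\sc Ten--dimensional models}

The Einstein--frame action of the $SO(16)\times SO(16)$ string, restricted to the sixteen Cartan gauge fields, is
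\be
S=\frac{1}{2\kappa_{10}^2}\int d^{10}x\,\sqrt{-g}\,\Big[R-\frac12(\partial\phi)^2-M^2e^{5\phi/2}-\frac{e^{-\phi}}{12}\,H^2-\frac{e^{-\phi/2}}{4}\sum_jF_j^2\Big]\ ,
\ee
where $H$ is the sum of $dB$ and a constant multiple of $\sum_jA_j\wedge dA_j$. Since $\vf=3\phi/4$, the slope is $\g=5/3$, while the vectors and the two--form both have $\nu=3$.

For homogeneous potentials $H$ has only electric components, which define $Y_B$. The momentum $\Pi^{mn}=e^{-\phi}g^{mr}g^{ns}H_{0rs}$ is conserved, and the Chern--Simons term modifies only the vector equations,
\be
\frac{d}{d\tau}\Big(e^{-\phi/2}g^{-1}\dot A_j\Big)\;\propto\;\Pi\,\dot A_j\ .
\ee
In the orthonormal frame the powers of $e^\phi$ cancel, and the right--hand side becomes a constant multiple of $Y_BY_j$. This is the term $\Omega$ in \eqref{eomY}.

We conclude that \emph{every solution whose $9\times16$ matrix of electric fields has rank nine emerges from the Big Bang at vanishing string coupling}, for arbitrary shear and arbitrary electric two--form. If the vectors are switched off, the same holds for almost every solution, by (B) with $p=2$.

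In the orientifold of \cite{sugimoto} the corresponding factors are $e^{\phi}$ and $e^{\phi/2}$, so that $\nu=-3$. By (C) an open set of its electric cosmologies descends, although the slope is critical.

\subsection{\sc The tail of the KKLT potential}

In four dimensions, the authors of \cite{dks} considered a modulus $T$ with the potential $V\propto(\mathrm{Re}\,T)^{-3}$, which describes the tail of an uplifted KKLT model \cite{kklt}. Here $\mathrm{Re}\,T=e^{-2\vf/3}$ and $\g=1$. Abelian gauge fields whose kinetic function is proportional to $T$ have precisely $\nu=1$. Electric fields do not source the axion $\mathrm{Im}\,T$, which can consistently be held constant. With three independent electric fields, (A) then shows that every solution emerges from $\mathrm{Re}\,T=\infty$ and climbs, whatever the anisotropy.

The restriction on the axion cannot be dropped. A conserved axion momentum $\Pi_\theta$ adds a term proportional to $\Pi_\theta^2\,e^{-4\vf/3}$ to the right--hand side of \eqref{constraint}, and leaves the equation for $h$ unchanged. As $h$ decreases, $\vf$ is then bounded from below. Even in an isotropic universe, the climbing described in Section 3.1 of \cite{dks} thus requires $\Pi_\theta=0$, in agreement with the phase portraits of \cite{axion}.

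\section{\sc Inflation Driven by Climbing Scalars}

In the one--field model of \cite{dks} climbing requires $\g\geq1$, while power--law inflation requires $\g<1/\sqrt d$, and a second exponential was introduced there to obtain both. With gauge fields such that $2p\leq d$ and $\nu\geq1$, the first condition disappears.

The future evolution for $\g<1\leq\nu$ follows from the estimates already obtained. In terms of $s$, the variables $z/h$ obey a polynomial system on a sphere and $d\log h/ds$ is bounded, so that solutions extend to $s\to-\infty$. In that limit \eqref{logistic} implies $Z\to1$, and by \eqref{Z}
\be
\frac{\dot\vf}{h}\to\g\ ,\qquad\frac{\sigma}{h}\to0\ ,\qquad\frac{E}{h^2}\to0\ .
\ee
This is the Lucchin--Matarrese attractor \cite{lm}, whose scale factor grows as $\eta^{1/(d\g^2)}$. Late--time isotropization of this kind is familiar \cite{nohair}, and what we add is its combination with (A).

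For $2p\leq d$, $\nu\geq1$ and $0<\g<1/\sqrt d$, all spanning solutions therefore have the same history. The scalar leaves the Big Bang climbing, and it turns around exactly once, since it is strictly concave in $\tau$. The universe then loses its shear and its electric fields, and enters power--law inflation driven by the same exponential potential.

\end{document}
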